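\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\dD}{{\mathcal{D}}}
\newcommand{\fF}{{\mathcal{F}}}
\newcommand{\oO}{{\mathcal{O}}}
\newcommand{\RR}{{\mathbf{R}}}
\newcommand{\hHom}{\mathop{\mathcal{H}\mathrm{om}}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HH}{HH}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}
\newtheorem{DEF}[LEM]{Definition}

\begin{document}

\title[Tilting generators in arbitrary fibre dimension]
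{Canonical tilting relative generators in arbitrary fibre dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a composite of blow-ups along regularly embedded centres of arbitrary codimensions. We define an explicit direct sum of restrictions of the relative dualising sheaf, and prove that it is a tilting relative generator if and only if all the centres are finite over $Y$. For smooth spaces and centres this generator depends only on $f$. When the fibres have dimension at most one, it is the generator of Bodzenta and Bondal. For a composite of smooth blow-ups of varieties with fibres of dimension at most two, we show that a tilting relative generator exists if and only if $R^2f_*\Omega^1_X=0$; for threefolds we construct one from the sequence of blow-ups without further choices. Two examples show that the criterion fails in fibre dimension three, and that the theorem of Bodzenta and Bondal fails for non-projective morphisms.
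\end{abstract}

\maketitle
\tableofcontents

\section*{\textbf{Introduction}}

We study tilting relative generators for birational morphisms $f\colon X\to Y$ with no bound on the dimension of the fibres. The starting point is a theorem of A.~Bodzenta and A.~Bondal \cite[Theorems 4.14 and 4.17]{BB}. If $X$ and $Y$ are smooth algebraic spaces and $f$ is relatively projective with fibres of dimension at most one, then
\begin{equation}\label{eq_BB}
\omega_X\oplus\bigoplus_{g\in\Conn(f)}\omega_X|_{D_g}
\end{equation}
is a tilting generator of $\dD^b(X)$ relative to $Y$, and its torsion part is a tilting relative generator of the null category $\cC_f=\ker Rf_*$. Here $g$ runs over certain partial contractions of $X$, and $D_g$ is the discrepancy divisor of $g$. By V.~Danilov's theorem \cite{Dan}, such an $f$ is a composite of blow-ups along smooth centres. The bound on the fibres amounts to two conditions: the centres have codimension two, and they are finite over $Y$. We remove the first condition and determine the role of the second.

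Consider a \emph{tower} $X=X_n\to\dots\to X_0=Y$, in which $X_i\to X_{i-1}$ is the blow-up of a regularly embedded centre $B_i$ of codimension $d_i+1\ge 2$. The base $Y$ is any noetherian algebraic space. Let $E_i\subset X$ be the total transform of the $i$-th exceptional divisor, and let $\prec$ be the order generated by $j\prec i$ for $j>i$ with $E_i\cap E_j\ne\emptyset$. Put
\[
T_{X,f}=\omega_f\oplus\bigoplus_{i=1}^n\bigoplus_{a=1}^{d_i}\omega_f|_{D_{i,a}},
\qquad D_{i,a}=aE_i+\sum_{j\prec i}d_jE_j .
\]
Our main result, Theorem \ref{thm_main}, says that \emph{$T_{X,f}$ is a tilting relative generator if and only if every $B_i$ is finite over $Y$}. In that case the double sum is a tilting relative generator of $\cC_f$, and the relative endomorphism sheaf is given by Proposition \ref{prop_ext}. The theorem applies, for instance, to every sequence of blow-ups of points on a smooth variety of any dimension. It requires neither smoothness nor a ground field.

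If $Y$ and the centres are smooth, then a tower with finite centres is determined by $f$ up to interchanging blow-ups with disjoint centres (Theorem \ref{thm_unique}). So the generator is canonically attached to the morphism. For fibres of dimension at most one it is (\ref{eq_BB}), up to the twist by $f^*\omega_Y$ (Corollary \ref{cor_BB}).

When a centre is not finite over $Y$, the formula fails and there may be no tilting relative generator at all. We settle the existence question for smooth towers of varieties whose centres have fibres of dimension at most one over $Y$. This includes all smooth towers for which the fibres of $f$ have dimension at most two. Theorem \ref{thm_criterion} says that \emph{a tilting relative generator exists if and only if $R^2f_*\Omega^1_X=0$}, and that it can then be taken of the form $\omega_X\oplus T$ with $T$ a sheaf in $\cC_f$. For threefolds the construction is functorial in the tower and works for algebraic spaces.

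Two examples mark the limits of these results. There is a smooth tower of fourfolds with $R^qf_*\Omega_X^p=0$ for all $q>p$ and with no tilting relative generator (Proposition \ref{prop_enriques}). For Hironaka's modification of a nodal curve, a proper morphism of smooth algebraic spaces with fibres of dimension at most one, the category $\cC_f$ has no tilting relative generator (Theorem \ref{thm_hironaka}). Hence projectivity cannot be dropped from the theorem of Bodzenta and Bondal, whatever formula is proposed for the part lying in $\cC_f$.

M.~Van den Bergh \cite{VdB} constructed tilting relative bundles for projective morphisms with $Rf_*\oO_X=\oO_Y$ and fibres of dimension at most one. Y.~Toda and H.~Uehara \cite{TU} treated two-dimensional fibres over an affine base, assuming that $R^2f_*L^{-1}=0$ for an ample globally generated $L$. L.~Hille and M.~Perling \cite{HP} obtained tilting bundles on rational surfaces by universal extensions, and for morphisms of surfaces the torsion part of (\ref{eq_BB}) is interpreted in \cite{BB2} by means of highest weight categories. For a single blow-up, Theorem \ref{thm_main} follows quickly from the decomposition of D.~Orlov and R.~Thomason \cite{Orl,Tho}; its content lies in the interaction between the centres.

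The closest work in higher fibre dimension is due to P.~Bakhtary \cite{Bak}. He proves that the blow-up of a smooth projective variety along a smooth centre has a tilting bundle if the variety and the centre have one. That construction is over a field and depends on choices. Our Proposition \ref{prop_general_step}, one step in the proof of Theorem \ref{thm_criterion}, is a relative counterpart of his theorem which keeps the new summands in the null category. As in \cite{Bak}, it adds the components of Orlov's decomposition one at a time. The extension argument we use goes back to K.~Bongartz \cite{Bong}, and the use of Hochschild homology as an obstruction to R.-O.~Buchweitz and L.~Hille \cite{BH}.

Danilov's theorem does not extend to fibres of dimension two, so being a tower is a hypothesis in our results. We do not know whether the criterion of Theorem \ref{thm_criterion} holds for the other projective birational morphisms of smooth threefolds. Nor do we decide whether, in Hironaka's example, $\dD^b(X)$ has a tilting relative generator of a shape unrelated to $\cC_f$.

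\section{\textbf{Relative generators and a single blow-up}}

\subsection{Tilting relative generators}

All algebraic spaces are noetherian. \emph{Smooth} means smooth and of finite type over an algebraically closed field $k$ of any characteristic. A \emph{variety} is an integral separated scheme of finite type over $k$. We write $\Perf(X)$ for the category of perfect complexes, which is $\dD^b(X)$ if $X$ is smooth, and $F^\vee$ for the derived dual of $F$. The subcategory \emph{generated} by a set of objects is the smallest triangulated subcategory which contains them and is closed under direct summands. A complex is \emph{pure} if it has no cohomology outside degree zero.

For a proper morphism $f\colon X\to Y$ and $F,G\in\Perf(X)$, put
\[
\RR_f(F,G)=Rf_*R\hHom_X(F,G),\qquad \cC_f=\{F\in\Perf(X)\mid Rf_*F=0\}.
\]
The cohomology sheaves of $\RR_f(F,G)$ are denoted by $\RR^i_f(F,G)$. Following \cite{BB}, we call $T$ \emph{tilting} over $Y$ if $\RR_f(T,T)$ is pure. We call $T$ a \emph{relative generator} if, for every \'etale $U\to Y$ with $U$ affine, the pull-back of $T$ generates $\Perf(X\times_YU)$. Relative generators of $\cC_f$ are defined in the same way.

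The following is the argument of \cite{Bong} in relative form.

\begin{LEM}\label{lem_bongartz}
Let $X$ be smooth, and let $M=M_0\oplus M_1$ and $G$ be coherent sheaves on $X$, both tilting over $Y$. Assume that $\RR_f(G,M)$ and $\RR_f(M_1,G)$ are pure and that $\RR^i_f(M_0,G)=0$ for $i\ge2$. Let $W$ be a vector bundle on $Y$ and
\[
0\to G\to G'\to M_0\otimes f^*W\to0
\]
an extension whose class induces a surjection $W\to\RR^1_f(M_0,G)$. Then $M\oplus G'$ is tilting over $Y$, and over every affine $U$ it generates the same category as $M\oplus G$. If $Y$ is a smooth variety, such an extension exists.
\end{LEM}
\begin{proof}
The connecting map $\RR^0_f(M,M_0\otimes f^*W)\to\RR^1_f(M,G)$ is surjective, so $\RR_f(M,G')$ is pure. The complex $\RR_f(G,G')$ is an extension of pure complexes. Using the sequence in the first argument, we find that $\RR_f(G',M)$ and $\RR_f(G',G')$ are pure too. The claim on generation is clear.

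The complex $N=\RR_f(M_0,G)[1]$ lies in non-positive degrees. On a smooth variety every coherent sheaf is a quotient of a vector bundle, so there is a morphism $W\to N$ from a vector bundle which is surjective on zeroth cohomology. By adjunction it gives the required class $M_0\otimes f^*W\to G[1]$.
\end{proof}

\subsection{One blow-up}\label{ssec_one}

Let $\pi\colon X\to Z$ be the blow-up of a regularly embedded $B\subset Z$ of codimension $d+1\ge2$, with ideal sheaf $I$. Let $\zeta\colon e\to X$ be the exceptional divisor and $p\colon e\to B$ the projection. This is a $\mathbb P^d$-bundle with $\oO_p(1)=\oO_e(-e)$. We have
\begin{equation}\label{eq_push}
R\pi_*\oO_X(-ae)=I^a\quad(a\ge0),\qquad R\pi_*\oO_X(ae)=\oO_Z\quad(0\le a\le d),
\end{equation}
compatibly with the inclusions between these line bundles, and $\pi^!\oO_Z=\oO_X(de)$; see \cite[Expos\'e VII]{SGA6} and \cite{Tho}. The functors
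\[
\Phi_a\colon\Perf(B)\to\Perf(X),\qquad \Phi_a(V)=\zeta_*(p^*V\otimes\oO_p(a)),
\]
are fully faithful, and there are semi-orthogonal decompositions
\begin{align}
\Perf(X)&=\langle\Phi_{-d}\Perf(B),\dots,\Phi_{-1}\Perf(B),L\pi^*\Perf(Z)\rangle\label{eq_sod1}\\
&=\langle L\pi^*\Perf(Z),\Phi_0\Perf(B),\dots,\Phi_{d-1}\Perf(B)\rangle.\label{eq_sod2}
\end{align}
For (\ref{eq_sod1}) see \cite{Orl}, \cite{Tho} and \cite[Theorem 6.9]{BS}. Dualising it gives (\ref{eq_sod2}), because $\Phi_{-a}(V)^\vee=\Phi_{a-1}(V^\vee)[-1]$.

\begin{LEM}\label{lem_affine_centre}
If $B$ is affine, the subcategory generated by $\oO_e,\oO_{2e},\dots,\oO_{de}$ contains $\Phi_a\Perf(B)$ for $0\le a<d$. It also contains $L\pi^*F\otimes^L\oO_{de}$ for every $F\in\Perf(Z)$.
\end{LEM}
\begin{proof}
The kernel of $\oO_{(a+1)e}\to\oO_{ae}$ is $\Phi_a(\oO_B)$, and $\oO_B$ generates $\Perf(B)$. The object $L\pi^*F\otimes^L\oO_{de}$ is an iterated extension of the objects $\Phi_a(F\otimes^L\oO_B)$ with $0\le a<d$.
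\end{proof}

\section{\textbf{The poset of a tower of blow-ups}}

\subsection{Towers and partial discrepancies}

\begin{DEF}
A \emph{tower} is a morphism $f\colon X\to Y$ with a factorisation
\[
X=X_n\xrightarrow{\pi_n}X_{n-1}\to\dots\xrightarrow{\pi_1}X_0=Y,
\]
where $\pi_i$ is the blow-up of a regularly embedded closed subspace $B_i\subset X_{i-1}$ of constant codimension $d_i+1\ge2$. It has \emph{finite centres} if all the morphisms $q_i\colon B_i\to Y$ are finite. It is \emph{smooth} if $Y$ and all the $B_i$ are smooth, connected and non-empty.
\end{DEF}

In a general tower we allow empty centres, so that towers are preserved by flat base change. Let $e_i\subset X_i$ be the exceptional divisor of $\pi_i$ and $E_i$ its pull-back to $X$, an effective Cartier divisor. Then
\[
\omega_f:=f^!\oO_Y=\oO_X(D_f),\qquad D_f=\sum_i d_iE_i .
\]
A sum $\sum a_iE_i$ is always considered together with its coefficients.

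\begin{DEF}
A sum $D=\sum a_iE_i$ with $0\le a_i\le d_i$ is a \emph{partial discrepancy} if $a_j=d_j$ whenever there is an $i<j$ with $a_i>0$ and $E_i\cap E_j\ne\emptyset$.
\end{DEF}

A partial discrepancy remains one after flat base change. In inductive arguments we use the notation of Subsection \ref{ssec_one} for $\pi=\pi_n$, and write $D=\pi^*\ol D+a_ne$. If $D$ is a partial discrepancy, then $\ol D$ is a partial discrepancy of the tower $X_{n-1}\to Y$.

Let $\prec$ be the transitive closure of the following relation on $\{1,\dots,n\}$: $j\prec i$ if $j>i$ and $E_i\cap E_j\ne\emptyset$. The divisors
\begin{equation}\label{eq_Dia}
D_{i,a}=aE_i+\sum_{j\prec i}d_jE_j,\qquad 1\le i\le n,\quad 1\le a\le d_i,
\end{equation}
are partial discrepancies.

\begin{EXM}
Blow up a point of a smooth threefold, and then a smooth connected curve which meets $e_1$ and is not contained in it. The centres are finite, $d_1=2$ and $d_2=1$. The divisors (\ref{eq_Dia}) are $E_2$, $E_1+E_2$ and $2E_1+E_2$.
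\end{EXM}

\subsection{Independence of the tower}

If $E_i\cap E_{i+1}=\emptyset$, then $B_{i+1}$ maps isomorphically onto a closed subspace of $X_{i-1}$ disjoint from $B_i$. The two blow-ups can then be performed in the other order. We call this a \emph{transposition}. Up to renumbering, it preserves the divisors $E_j$, the numbers $d_j$ and the order $\prec$.

\begin{THM}\label{thm_unique}
Any two smooth towers with finite centres which have the same composite $f\colon X\to Y$ are related by transpositions. In particular, the family of divisors $D_{i,a}$ depends only on $f$.
\end{THM}
\begin{proof}
We keep the above notation for the first tower and use induction on its length $n$. If either tower has length zero, then $f$ is an isomorphism and both do. Otherwise let $\pi'\colon X\to X'$ be the last blow-up of the second tower, and let $p'\colon F\to B'$ be its exceptional divisor, a $\mathbb P^{d'}$-bundle. Since $f$ contracts $F$, this divisor is the strict transform of some $e_i$. Let $g\colon X\to X_i$ be the projection, $\gamma\colon F\to e_i$ its restriction, and $p\colon e_i\to B_i$ the bundle map. The morphism $\gamma$ is proper and birational.

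We first show that $\gamma$ is an isomorphism. As $B'$ and $B_i$ are finite over $Y$, the closed fibres of $p'$ and of $p$ are, as sets, the connected components of the closed fibres of $F\to Y$ and of $e_i\to Y$. So $\gamma$ sends each closed fibre $\Lambda\simeq\mathbb P^{d'}$ of $p'$ into a fibre of $p$. The degree of $\gamma^*\oO_p(1)$ on $\Lambda$ does not depend on $\Lambda$. It is positive, since otherwise $\gamma$ would contract every $\Lambda$. Hence $\gamma$ is finite on each $\Lambda$, and therefore finite. By Zariski's main theorem it is an isomorphism. It identifies the fibres of $p'$ with those of $p$, and $d'=d_i$.

Let $\ell$ be a line in $\Lambda$. Both $\omega_X$ and $g^*\omega_{X_i}$ have degree $-d_i$ on $\ell$. Hence the effective divisor $D_g=\sum_{j>i}d_jE_j$ satisfies $D_g\cdot\ell=0$. The image of $D_g$ in $X_i$ is the union of the images of the $B_j$ with $j>i$, so it has finite fibres over $Y$. Thus $D_g$ does not contain $\Lambda$, and its restriction to $\Lambda$ is an effective divisor of degree zero. We conclude that $D_g\cap F=\emptyset$.

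It follows that $g$ is \'etale along $F$. Its fibres are connected, so $E_i=g^{-1}(e_i)=F$. Hence $E_i$ is disjoint from every $E_j$ with $j>i$, and after transpositions we may assume $i=n$. Now $\pi_n$ and $\pi'$ have the same closed fibres. The reduced image of $X$ in $X_{n-1}\times_YX'$ is therefore finite and birational over both smooth factors. It is the graph of an isomorphism $X_{n-1}\simeq X'$ compatible with $\pi_n$ and $\pi'$, and the induction hypothesis applies.
\end{proof}

Recall from \cite[Section 2]{BB} the poset $\Dec(f)$ of factorisations of $f$ into birational morphisms $X\xrightarrow{g}Z\xrightarrow{h}Y$ with $Z$ smooth. In the setting of that paper, $\Conn(f)\subset\Dec(f)$ contains one element for each prime exceptional divisor, namely the smallest $g$ that contracts it \cite[Theorem 2.17]{BB}.

\begin{COR}\label{cor_BB}
Let $f$ be a relatively projective birational morphism of connected smooth algebraic spaces with fibres of dimension at most one. Then $f$ is a smooth tower with finite centres, all $d_i$ equal $1$, and the $D_{i,1}$ are the discrepancy divisors of the elements of $\Conn(f)$.
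\end{COR}
\begin{proof}
By \cite[Theorem 1]{Dan}, $f$ is a smooth tower with all $d_i=1$. A curve in a fibre of $q_i$ would give a surface in a fibre of $f$, so the centres are finite. If $(g,h)\in\Dec(f)$, then $g$ and $h$ are relatively projective \cite[Lemma 2.7]{BB}, so they are towers of the same kind. By Theorem \ref{thm_unique}, the indices of the divisors contracted by $g$ form a lower ideal for $\prec$. Conversely, any lower ideal can be moved to the end of the tower by transpositions. So the smallest $g$ contracting the $i$-th divisor corresponds to $\{j\mid j\preceq i\}$, and its discrepancy divisor is $D_{i,1}$.
\end{proof}

\section{\textbf{The canonical generator}}

For a tower $f\colon X\to Y$ put $P_f=\bigoplus_{i=1}^n\bigoplus_{a=1}^{d_i}\oO_{D_{i,a}}$ and
\[
T_f=\omega_f\otimes P_f,\qquad T_{X,f}=\omega_f\oplus T_f,\qquad
S_f=P_f^\vee,\qquad S_{X,f}=\oO_X\oplus S_f .
\]

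\begin{THM}\label{thm_main}
For a tower $f\colon X\to Y$ over a noetherian algebraic space, the following are equivalent:
\begin{itemize}
\item[(i)] the tower has finite centres;
\item[(ii)] $T_{X,f}$ is a tilting relative generator of $\Perf(X)$ over $Y$;
\item[(iii)] $T_{X,f}$ is a relative generator of $\Perf(X)$ over $Y$.
\end{itemize}
If they hold, then $S_{X,f}$ is also a tilting relative generator of $\Perf(X)$, and $T_f$ and $S_f$ are tilting relative generators of $\cC_f$.
\end{THM}

For a smooth tower one may replace $\omega_f$ by $\omega_X=\omega_f\otimes f^*\omega_Y$. We treat the vanishing of extensions and the generation separately.

\subsection{Morphisms between partial discrepancies}

\begin{LEM}\label{lem_acyclic}
Let $C=\sum c_iE_i$ and $D=\sum a_iE_i$ with $0\le c_i\le a_i\le d_i$. Then $Rf_*\oO_C(D)=0$.
\end{LEM}
\begin{proof}
By (\ref{eq_push}) and the projection formula, the canonical sections identify both $Rf_*\oO_X(D-C)$ and $Rf_*\oO_X(D)$ with $\oO_Y$. So $Rf_*$ takes the inclusion $\oO_X(D-C)\to\oO_X(D)$ to an isomorphism.
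\end{proof}

\begin{LEM}\label{lem_pure}
Assume that the tower has finite centres. Let $C=\sum c_iE_i$ and $A=\sum a_iE_i$ have non-negative coefficients. Suppose that $E_i\cap E_j=\emptyset$ whenever $i<j$, $c_i>0$ and $a_j>0$. Then $Rf_*\oO_C(-A)$ is pure.
\end{LEM}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $C=\pi^*\ol C+ce$ and $A=\pi^*\ol A+ae$, and let $J$ be the ideal sheaf of $\ol C$. Apply (\ref{eq_push}) to the resolution $\oO_X(-A-C)\to\oO_X(-A)$. This gives
\[
R\pi_*\oO_C(-A)=(I^a/I^{a+c}J)\otimes\oO(-\ol A).
\]
By assumption either $a=0$ or $B_n\cap\ol C=\emptyset$. In both cases $I^a+J=\oO$. So the natural map from the sheaf above to $\oO_{\ol C}(-\ol A)$ is surjective. Its kernel is supported on $B_n$, which is finite over $Y$, and hence has no higher direct images on $Y$. Its target has none by induction.
\end{proof}

\begin{PROP}\label{prop_ext}
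Assume that the tower has finite centres. Let $D$ and $D'$ be partial discrepancies, and let $C$ be their coefficientwise minimum. Then $\RR_f(\oO_D,\oO_X)=0$, the complex $Rf_*\oO_D$ is pure, and
\[
\RR_f(\oO_D,\oO_{D'})\simeq f_*\oO_C(C-D').
\]
\end{PROP}
\begin{proof}
Since $\oO_D^\vee=\oO_D(D)[-1]$, the first claim follows from Lemma \ref{lem_acyclic}. The second is Lemma \ref{lem_pure} with $A=0$.

Put $A=D-C$ and $A'=D'-C$. We claim that these divisors are disjoint. Suppose that $E_i$ occurs in $A$, that $E_j$ occurs in $A'$, and that $E_i\cap E_j\ne\emptyset$. Then $i\ne j$, and by symmetry we may assume $i<j$. As $D$ is a partial discrepancy, it has coefficient $d_j$ at $E_j$. So $E_j$ does not occur in $A'$, a contradiction.

The object $R\hHom_X(\oO_D,\oO_{D'})$ is the complex $\oO_{D'}\to\oO_{D'}(D)$ in degrees $0$ and $1$. Let $\gamma,\alpha,\alpha'$ be local equations of $C,A,A'$. They are non-zero-divisors, and $(\alpha,\alpha')$ is the unit ideal. Multiplication by $\gamma\alpha$ on $\oO/(\gamma\alpha')$ therefore has kernel $(\alpha')/(\gamma\alpha')$ and cokernel $\oO/(\gamma)$. So the cohomology sheaves of the complex are
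\[
\mathcal H^0=\oO_C(-A'),\qquad\mathcal H^1=\oO_C(D).
\]
By Lemma \ref{lem_acyclic}, $Rf_*\mathcal H^1=0$. Finally, let $E_i$ occur in $C$ and let $j>i$ with $E_i\cap E_j\ne\emptyset$. Then $D$ and $D'$ both have coefficient $d_j$ at $E_j$, so $E_j$ does not occur in $A'$. Thus Lemma \ref{lem_pure} shows that $Rf_*\mathcal H^0$ is pure.
\end{proof}

\subsection{Generation}

The order $\prec$ can become weaker after base change, so we allow slightly more general divisors.

\begin{PROP}\label{prop_gen}
Let $Y$ be affine. Let $J_i\subset\{i+1,\dots,n\}$ be subsets such that all the divisors
\[
\Delta_{i,a}=aE_i+\sum_{j\in J_i}d_jE_j,\qquad 1\le i\le n,\quad 1\le a\le d_i,
\]
are partial discrepancies. Then $\oO_X$ and the sheaves $\oO_{\Delta_{i,a}}$ generate $\Perf(X)$ if and only if the tower has finite centres.
\end{PROP}
\begin{proof}
Both implications are proved by induction on $n$; for $n=0$ the sheaf $\oO_Y$ generates $\Perf(Y)$. Let $\mathcal T$ be the subcategory in question. It is also generated by $\oO_X$ and the line bundles $\oO_X(-\Delta_{i,a})$.

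Assume that the centres are finite. Then $B=B_n$ is affine and $\Delta_{n,a}=ae$, so $\mathcal T$ contains the objects listed in Lemma \ref{lem_affine_centre}. For $i<n$ the line bundle $\oO_X(-\Delta_{i,a})$ is either $\pi^*\oO(-\ol\Delta_{i,a})$ or the kernel of its restriction to $de$. In both cases $\pi^*\oO(-\ol\Delta_{i,a})\in\mathcal T$. By induction $\mathcal T$ contains $L\pi^*\Perf(X_{n-1})$, and (\ref{eq_sod2}) gives $\mathcal T=\Perf(X)$.

Conversely, assume $\mathcal T=\Perf(X)$. By duality, $\oO_X$ and the $\oO_X(\Delta_{i,a})$ generate $\Perf(X)$. The functor $R\pi_*\colon\Perf(X)\to\Perf(X_{n-1})$ is essentially surjective, and by (\ref{eq_push}) it takes these line bundles to $\oO$ and the $\oO(\ol\Delta_{i,a})$. By induction $B_1,\dots,B_{n-1}$ are finite over $Y$.

Consider the functor $\Psi=Rp_*L\zeta^*\colon\Perf(X)\to\Perf(B)$. If $E_n$ occurs in a partial discrepancy $D$, its coefficient lies between $1$ and $d$, so $\Psi(\oO_X(D))=0$. If it does not occur, then $D$ is disjoint from $e$ and $\Psi(\oO_X(D))=\oO_B$. Hence the image of $\Psi$ lies in the subcategory generated by $\oO_B$. In particular this holds for $L|_B=\Psi(\pi^*L)$, where $L$ is an ample line bundle on $X_{n-1}$.

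Suppose that a geometric fibre of $B\to Y$ contains an integral curve. Let $\nu\colon\Gamma\to B$ be its normalisation, and choose a line bundle $M$ on $\Gamma$ with $H^0(M)=H^1(M)=0$. The exact functor which takes $F$ to the hypercohomology complex of $M\otimes L\nu^*F$ vanishes on $\oO_B$. It does not vanish on $L|_B$, since $\chi(M\otimes\nu^*L)=\deg\nu^*L>0$. This is a contradiction. So $B$ is proper and quasi-finite over $Y$, hence finite.
\end{proof}

\begin{LEM}\label{lem_null}
Let $f\colon X\to Y$ be a morphism which is a tower \'etale locally on $Y$.
\begin{itemize}
\item[(a)] If $P\in\Perf(X)$ and $\RR_f(P,\oO_X)=0$, then $P^\vee$ and $\omega_f\otimes P$ lie in $\cC_f$.
\item[(b)] If $N\in\cC_f$ and either $\oO_X\oplus N$ or $\omega_f\oplus N$ is a relative generator of $\Perf(X)$, then $N$ is a relative generator of $\cC_f$.
\end{itemize}
\end{LEM}
\begin{proof}
Part (a) follows from Grothendieck duality, $Rf_*(\omega_f\otimes P)=(Rf_*P^\vee)^\vee$. For (b) we may assume that $Y$ is affine. As $Rf_*\oO_X=\oO_Y$, both adjoints of $Rf_*$ are fully faithful, so
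\[
\Perf(X)=\langle\cC_f,Lf^*\Perf(Y)\rangle=\langle f^!\Perf(Y),\cC_f\rangle .
\]
The two projections onto $\cC_f$ take generators to generators. Both fix $N$. The first kills $\oO_X$ and the second kills $\omega_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The objects $T_{X,f}$ and $S_{X,f}$ are obtained from $\oO_X\oplus P_f$ by a twist and by duality. Proposition \ref{prop_gen}, applied over every affine $U$ \'etale over $Y$ with $J_i=\{j\mid j\prec i\}$, shows that (i) and (iii) are equivalent. If (i) holds, then $\oO_X\oplus P_f$ is tilting by Proposition \ref{prop_ext} and $Rf_*\oO_X=\oO_Y$. This gives (ii), which trivially implies (iii). The claims about $\cC_f$ follow from Proposition \ref{prop_ext} and Lemma \ref{lem_null}.
\end{proof}

\subsection{The associated $t$-structure}

Let $f$ be a smooth tower with finite centres. By \cite[Theorem 4.1 and Proposition 4.3]{BB}, the functor $\RR_f(S_{X,f},-)$ identifies $\dD^b(X)$ with the bounded derived category of coherent modules over the algebra $\RR_f(S_{X,f},S_{X,f})$. This defines the $S_{X,f}$-projective $t$-structure, whose heart contains $\oO_X$. The description of the points of $Y$ given in \cite[Section 6]{BB} carries over.

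\begin{COR}
The functors $Rf_*$ and $f^!$ are $t$-exact for this $t$-structure and the standard one on $\dD^b(Y)$. The simple quotients of $\oO_X$ in the heart are exactly the objects $f^!\oO_y$, for closed points $y\in Y$.
\end{COR}
\begin{proof}
The functor $Rf_*$ is $t$-exact because $\oO_X$ is a summand of $S_{X,f}$, and $f^!$ is $t$-exact because $Rf_*S_{X,f}=\oO_Y$. Let $F$ be a coherent sheaf on $Y$ and $M\subset f^!F$ a subobject in the heart. Then $\RR_f(S_f,M)=0$. Since $S_f$ is a relative generator of $\cC_f$, the cone of $M\to f^!Rf_*M$ vanishes. So the subobjects of $f^!F$ correspond to the subsheaves of $F$. In particular $f^!\oO_y$ is simple, and it receives a non-zero map from $\oO_X$. Conversely, let $M$ be a simple quotient of $\oO_X$. Then $Rf_*M\ne0$, so $M\to f^!Rf_*M$ is non-zero, hence injective. Thus $M=f^!F$ for a simple sheaf $F$.
\end{proof}

\section{\textbf{Centres with one-dimensional fibres}}

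If the fibres of a smooth tower $f$ have dimension at most two, then those of each $q_i\colon B_i\to Y$ have dimension at most one. The next theorem applies in this case, and in particular to every smooth tower of threefolds.

\begin{THM}\label{thm_criterion}
Let $f\colon X\to Y$ be a smooth tower such that all fibres of all the $q_i$ have dimension at most one. Assume that $Y$ is a variety or that $\dim Y=3$. The following are equivalent:
\begin{itemize}
\item[(i)] \'etale locally on $Y$, the category $\dD^b(X)$ has a tilting relative generator;
\item[(ii)] $R^2f_*\Omega^1_X=0$;
\item[(iii)] $R^1q_{i*}\oO_{B_i}=0$ for all $i$;
\item[(iv)] there is a sheaf $T\in\cC_f$ such that $\omega_X\oplus T$ and $T$ are tilting relative generators of $\dD^b(X)$ and $\cC_f$ respectively.
\end{itemize}
If $\dim Y=3$, then $T$ can be defined functorially with respect to isomorphisms of towers.
\end{THM}

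\subsection{The obstruction}

\begin{LEM}\label{lem_omega}
For every smooth tower, $R^2f_*\Omega^1_X\simeq\bigoplus_iR^1q_{i*}\oO_{B_i}$.
\end{LEM}
\begin{proof}
For one smooth blow-up $\pi\colon X\to Z$ we have an exact sequence
\[
0\to\pi^*\Omega^1_Z\to\Omega^1_X\to\zeta_*\Omega^1_{e/B}\to0,
\]
and $Rp_*\Omega^1_{e/B}=\oO_B[-1]$. The last term is killed by the ideal of $e$, so $\pi^*\Omega^1_Z\subset\Omega^1_X\subset\pi^*\Omega^1_Z(e)$. By (\ref{eq_push}), $R\pi_*$ takes the composite inclusion to an isomorphism. Hence $R\pi_*\Omega^1_X\simeq\Omega^1_Z\oplus\oO_B[-1]$, and the lemma follows by induction.
\end{proof}

We use the following properties of Hochschild homology over $k$ \cite{Kel1,Kel2}. It is invariant under Morita equivalences of DG categories and additive for semi-orthogonal decompositions. For a smooth quasi-projective scheme $B$ with diagonal $\delta$, we have $\HH_j(\Perf(B))=\mathbb H^{-j}(B,L\delta^*\delta_*\oO_B)$.

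\begin{LEM}\label{lem_HH}
In Theorem \ref{thm_criterion}, condition (i) implies (iii).
\end{LEM}
\begin{proof}
After an \'etale base change, $Y$ is affine and $\Perf(X)$ has a tilting generator. Then $\Perf(X)$ is Morita equivalent to an ordinary algebra, so $\HH_{-1}(\Perf(X))=0$. By (\ref{eq_sod1}), $\HH_{-1}(\Perf(B_i))=0$ for each $i$. The complex $L\delta^*\delta_*\oO_{B_i}$ lies in non-positive degrees and has $\oO_{B_i}$ as its zeroth cohomology. Coherent sheaves on $B_i$ have no cohomology in degrees above one. Therefore $\HH_{-1}(\Perf(B_i))=H^1(B_i,\oO_{B_i})$.
\end{proof}

\subsection{Complements over a variety}

\begin{DEF}
Let $h\colon Z\to Y$ be a smooth tower. A coherent sheaf $P$ on $Z$ is a \emph{complement} if it has local projective dimension at most one, $\RR_h(P,\oO_Z)=0$, and $\oO_Z\oplus P$ is a tilting relative generator.
\end{DEF}

The zero sheaf is a complement for the identity of $Y$. For the inductive step, fix a complement $P$ on $Z$ and a further smooth blow-up $\pi\colon X\to Z$, with the notation of Subsection \ref{ssec_one}. Put $f=h\pi$ and $q=h|_B$. As $h$ is birational, $P$ is a torsion sheaf. Locally it is the cokernel of a square matrix with non-zero determinant. So $L\pi^*P=\pi^*P$, and this sheaf has local projective dimension at most one. By the projection formula, $\oO_X\oplus\pi^*P$ is tilting over $Y$ and $\RR_f(\pi^*P,\oO_X)=0$.

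\begin{PROP}\label{prop_general_step}
If $Y$ is a variety and $\dD^b(B)$ has a tilting relative generator $V$ over $Y$ which is a vector bundle, then $X$ has a complement.
\end{PROP}
\begin{proof}
We construct sheaves $P_0=\pi^*P,P_1,\dots,P_d$ with two properties.
\begin{itemize}
\item[(a)] $P_a$ is an iterated extension of sheaves $\pi^*P\otimes f^*W$ and $\Phi_b(V')$, where $0\le b<a$ and $W$, $V'$ are vector bundles on $Y$, $B$.
\item[(b)] $\oO_X\oplus P_a$ is tilting over $Y$, and over every affine $U$ it generates the same category as the first $a+1$ components of (\ref{eq_sod2}).
\end{itemize}
By (a) and (\ref{eq_sod2}), $P_d$ has local projective dimension at most one and $\RR_f(P_d,\oO_X)=0$. So it is a complement.

Suppose that $P_a$ is given and $a<d$. Let $L$ be a $q$-ample line bundle, and put $G=\Phi_a(V\otimes L^m)$. By (\ref{eq_sod2}), applied locally on $Y$, the sheaf $G$ is a tilting relative generator of the next component and $\RR_f(G,\oO_X\oplus P_a)=0$. Moreover,
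\[
\RR_f(P_a,G)=Rq_*(N\otimes V\otimes L^m),\qquad N=Rp_*(L\zeta^*P_a^\vee\otimes\oO_p(a)).
\]
We claim that $N$ has no cohomology above degree one. It suffices to check this with $P_a$ replaced by the sheaves in (a). For $\pi^*P$ it holds because $P^\vee$ is locally a complex of vector bundles in degrees $0$ and $1$, and $Rp_*\oO_p(a)$ is a vector bundle. The complex $L\zeta^*\Phi_b(V')^\vee\otimes\oO_p(a)$ has cohomology $p^*V'^\vee\otimes\oO_p(a-b)$ in degree $0$ and $p^*V'^\vee\otimes\oO_p(a-b-1)$ in degree $1$. Neither sheaf has higher direct images under $p$, since $b<a$. This proves the claim.

By Serre vanishing, for $m\gg0$ the complex $Rf_*G$ is pure and $\RR^i_f(P_a,G)=0$ for $i\ge2$. Lemma \ref{lem_bongartz}, with $M_0=P_a$ and $M_1=\oO_X$, gives a sheaf $G'$. We put $P_{a+1}=P_a\oplus G'$.
\end{proof}

The bundle $V$ is provided by Van den Bergh's construction \cite[Section 3]{VdB}.

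\begin{LEM}\label{lem_vdb}
If $Y$ is a variety, the fibres of $q$ have dimension at most one and $R^1q_*\oO_B=0$, then $\dD^b(B)$ has a tilting relative generator which is a vector bundle.
\end{LEM}
\begin{proof}
Let $L$ be $q$-ample with $q^*q_*L\to L$ surjective. Then $\oO_B\oplus L$ is a relative generator, by the proof of \cite[Lemma 3.2.2]{VdB}. The functor $R^1q_*$ is right exact, so $R^1q_*L=0$. Apply Lemma \ref{lem_bongartz} to $q$ with $M=M_0=L$ and $G=\oO_B$.
\end{proof}

\subsection{A construction without choices}

A \emph{presented complement} on $Z$ is a complement $P$ with a surjection $H\otimes\oO_Z\to P$, where $H$ is a finite-dimensional vector space. The kernel $\fF$ of this surjection is a vector bundle. In this subsection $Y$ is a smooth algebraic space.

\begin{PROP}\label{prop_canonical_step}
Assume either that $B$ is finite over $Y$, or that $d=1$, $B\simeq\mathbb P^1$ and $q(B)$ is a point. Then a presented complement on $Z$ determines a presented complement on $X$, functorially with respect to isomorphisms.
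\end{PROP}
\begin{proof}
Assume first that $B$ is finite over $Y$. Put
\[
Q=\coker\big(\pi^*\fF(-de)\to H\otimes\oO_X\big),\qquad P'=Q\oplus\bigoplus_{a=1}^d\oO_{ae}.
\]
The sheaf $P'$ is a quotient of $(H\oplus k^d)\otimes\oO_X$ with locally free kernel. There are exact sequences
\begin{gather}
0\to(\pi^*\fF)|_{de}\to Q\to\pi^*P\to0,\label{eq_Q1}\\
0\to\pi^*P(-de)\to Q\to H\otimes\oO_{de}\to0.\label{eq_Q2}
\end{gather}
Let $N$ and $N'$ be sheaves of the form $(\pi^*V)|_{ae}$, with $V$ a vector bundle on $Z$ and $1\le a\le d$. By Proposition \ref{prop_ext} for the tower $\pi$, the complexes $R\pi_*N$ and $\RR_\pi(N,N')$ are sheaves supported on $B$. So $Rf_*N$ and $\RR_f(N,N')$ are pure. By Lemma \ref{lem_acyclic} for $\pi$, every $F\in\Perf(Z)$ satisfies
\[
\RR_f(N,L\pi^*F)=0,\qquad\RR_f(L\pi^*F(-de),N)=0 .
\]
Hence (\ref{eq_Q2}) shows that $\RR_f(Q,N)$ is pure. Sequence (\ref{eq_Q1}) shows that $\RR_f(N,Q)$ and $Rf_*Q$ are pure, that $\RR_f(Q,\oO_X)=0$, and that $\RR_f(Q,\pi^*P)=\RR_h(P,P)$ is pure. Applying $\RR_f(Q,-)$ to (\ref{eq_Q1}), we see that $\RR_f(Q,Q)$ is pure. So $\oO_X\oplus P'$ is tilting and $\RR_f(P',\oO_X)=0$. Over an affine base, the subcategory generated by $\oO_X\oplus P'$ contains $\pi^*P$, by Lemma \ref{lem_affine_centre} and (\ref{eq_Q1}). It therefore contains every component of (\ref{eq_sod2}).

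Now let $B\simeq\mathbb P^1$ be contracted to a point, with $d=1$. Let $0\to\oO_B\to J\to\omega_B^{-1}\to0$ be the extension with class $1\in k=H^1(B,\omega_B)$. It is unique up to a unique isomorphism, and $J\simeq\oO_{\mathbb P^1}(1)^{\oplus2}$. For $m\ge0$ the bundle $V_m=(\oO_B\oplus J)\otimes\omega_B^{-m}$ is a tilting generator of $\dD^b(B)$. It is globally generated and $H^1(B,V_m)=0$. Take the least $m\ge0$ with $H^1(B,\fF^\vee|_B\otimes V_m)=0$, and put
\begin{gather*}
G=\Phi_0(V_m),\qquad W=\Hom_X(\pi^*\fF,G),\\
G'=\coker\big(W\otimes\pi^*\fF\to G\oplus(W\otimes H\otimes\oO_X)\big).
\end{gather*}
The two components of the map are the evaluation and the inclusion. We obtain an extension $0\to G\to G'\to W\otimes\pi^*P\to0$.

The object $\RR_f(\pi^*P,G)$ is supported at $q(B)$, and its cohomology is that of the complex $\Hom(H\otimes\oO_X,G)\to W$ in degrees $0$ and $1$. Up to sign, the class of the extension induces the quotient map $W\to\RR^1_f(\pi^*P,G)$. By (\ref{eq_sod2}) and Lemma \ref{lem_bongartz}, with $M_0=\pi^*P$ and $M_1=\oO_X$, the sheaf $\pi^*P\oplus G'$ is a complement. It is presented by the space $H\oplus H^0(B,V_m)\oplus(W\otimes H)$.
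\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
Clearly (iv) implies (i). By Lemmas \ref{lem_HH} and \ref{lem_omega}, (i) implies (iii), which is equivalent to (ii). Assume (iii). If $Y$ is a variety, Lemma \ref{lem_vdb} and Proposition \ref{prop_general_step} give a complement $P$ on $X$ by induction. If $\dim Y=3$, a centre which is not finite over $Y$ is a smooth proper curve contracted to a point, and it is rational by (iii). So Proposition \ref{prop_canonical_step}, starting from $H=0$, gives a complement $P$ functorially. In both cases $T=\omega_X\otimes P$ satisfies (iv), by Lemma \ref{lem_null}.
\end{proof}

\section{\textbf{Two obstructions}}

Both examples use a standard fact. If $A$ is a finite algebra over a complete noetherian local ring, then $A$ is semiperfect. So $K_0(\Perf(A))$ is free, and the classes of the indecomposable projective modules form a basis.

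\subsection{Fibres of dimension three}

\begin{PROP}\label{prop_enriques}
There is a smooth tower $f\colon X\to\mathbb A^4_{\mathbb C}$ with $R^qf_*\Omega^p_X=0$ for all $q>p$, such that $\dD^b(X)$ has no tilting relative generator.
\end{PROP}
\begin{proof}
Blow up the origin. Then blow up the four coordinate points of the exceptional $\mathbb P^3$, and the strict transforms of its six coordinate lines. Let $B$ be the strict transform of a general Enriques sextic
\[
\sum_{i=0}^3c_i\prod_{j\ne i}x_j^2+x_0x_1x_2x_3\,Q(x_0,x_1,x_2,x_3)=0
\]
in $\mathbb P^3$, where $Q$ is a quadratic form. The strict transform of $\mathbb P^3$ is covered by the chart $(x_0:x_1:x_2:x_3)=(utv:tv:v:1)$ and its images under permutations of the coordinates. In this chart $B$ has an equation
\[
c_0v+Q(0,0,0,1)\,u+uv\,\varphi(u,t,v)=0 .
\]
So $B$ is smooth along the base locus $u=v=0$, and it is smooth elsewhere by Bertini's theorem. It is birational to an Enriques surface \cite[Chapter 4, \S6]{GH}. Let $X$ be the blow-up of $B$.

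Every centre has $h^{p,q}=0$ for $p\ne q$. By additivity and the Hochschild--Kostant--Rosenberg theorem, $\HH_j(\Perf(X))=0$ for $j<0$. By the same theorem, $H^q(X,\Omega^p_X)=0$ for $q>p$.

The surface $B$ carries a line bundle $L$ of order two. The class $\xi=[L]-1\in K_0(B)$ is non-zero and nilpotent, and $\xi^2=-2\xi$. So it is a non-zero torsion class. Let $\wh X$ be the base change of $X$ to the completed local ring of the origin. By (\ref{eq_sod1}), $K_0(B)$ is a direct summand of $K_0(\Perf(\wh X))$. A tilting relative generator on $X$ would pull back to a tilting generator on $\wh X$, and this group would be free.
\end{proof}

\subsection{A non-projective morphism}

Let $Y=\mathbb A^3_k$ and let $B\subset Y$ be the irreducible nodal curve $z=0$, $xy=x^3+y^3$. We recall Hironaka's construction \cite[Appendix B, Example 3.4.2]{Har}. Away from the node, blow up $B$. Over an affine \'etale neighbourhood $Y'$ of the node on which the branches $B_1$ and $B_2$ are distinct smooth curves, blow up $B_1$ and then the strict transform of $B_2$. These modifications glue to a proper birational morphism $f\colon X\to Y$ of smooth algebraic spaces, with fibres of dimension at most one.

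\begin{THM}\label{thm_hironaka}
For this morphism, $\cC_f$ has no tilting relative generator. Consequently $\dD^b(X)$ has no tilting relative generator of the form $\omega_X\oplus T$ or $\oO_X\oplus T$ with $T\in\cC_f$.
\end{THM}
\begin{proof}
The second claim follows from the first by Lemma \ref{lem_null}. Suppose that $T$ is a tilting relative generator of $\cC_f$. Away from the node, (\ref{eq_sod1}) gives $T=\Phi_{-1}(V)$ for a non-zero complex $V$ on the smooth connected curve $B\setminus\{0\}$. Since $R\hHom(V,V)$ is pure, $V$ is a shift of a vector bundle. We may assume that it is a vector bundle, of rank $r>0$.

Let $\wh X$ and $\wh T$ be the base changes to the completed local ring of the node, and let $\wh\cC$ be the null category of $\wh X$. Then $\wh X$ is a tower of length two whose centres $B_1$, $B_2$ are spectra of discrete valuation rings. The second centre meets $e_1$ transversally in one point. So $E_1$ and $E_2$ are prime divisors, and their scheme-theoretic intersection is a curve $\Gamma\simeq\mathbb P^1$ with $E_1\cdot\Gamma=0$ and $E_2\cdot\Gamma=-1$. By (\ref{eq_sod1}),
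\begin{equation}\label{eq_hir_sod}
\wh\cC=\langle\theta_2\Perf(B_2),\theta_1\Perf(B_1)\rangle,
\end{equation}
where $\theta_i$ is fully faithful and $\theta_i(\oO_{B_i})=P_i:=\oO_{E_i}(E_i)$. Hence $K_0(\wh\cC)=\mathbb Z^2$ with basis $[P_1],[P_2]$. The $i$-th coordinate of a complex is the alternating sum of the lengths of its cohomology at the generic point of $E_i$.

The objects $P_i$ are defined over $Y'$, so $\wh T$ is a tilting generator of $\wh\cC$, and $\wh\cC\simeq\Perf(\End\wh T)$. Thus $\wh T=T_1^{\oplus m_1}\oplus T_2^{\oplus m_2}$, where $m_1,m_2>0$ and $[T_1],[T_2]$ is a basis of $\mathbb Z^2$. At the generic point of each $E_i$ the complex $\wh T$ is a module of length $r$. So both classes have non-negative coordinates, and
\[
(1,1)=\frac{m_1}{r}[T_1]+\frac{m_2}{r}[T_2].
\]
The two coefficients are positive integers. After renumbering, $[T_1]=(1,0)$ and $[T_2]=(0,1)$.

In particular $T_1$ vanishes at the generic point of $E_2$. Its component in $\Perf(B_2)$ under (\ref{eq_hir_sod}) therefore has cohomology of finite length. Put $s_i=\theta_i(k)$. We conclude that $T_1$ is an iterated extension of shifts of $P_1$, $s_1$ and $s_2$, in which $P_1$ occurs with total signed multiplicity one. The same holds for $T_2$ with $P_2$ in place of $P_1$.

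Whenever $\Hom^\bullet(F,G)$ and $\Hom^\bullet(G,F)$ are finite-dimensional, put
\[
\sigma(F,G)=\chi(F,G)+\chi(G,F),\qquad\chi(F,G)=\sum_l(-1)^l\dim\Hom(F,G[l]).
\]
For $i\ne j$ we have $R\hHom(P_i,P_j)=\oO_\Gamma(E_j)[-1]$. So $\chi(P_1,P_2)=0$ and $\chi(P_2,P_1)=-1$. The object $s_j$ is the cone of an endomorphism of $P_j$, hence $\sigma(P_i,s_j)=0$ for $i\ne j$. A computation over the discrete valuation ring gives $\sigma(P_j,s_j)=1-1=0$. Taking cones once more, we get $\sigma(s_i,s_j)=0$ for all $i,j$. By additivity,
\[
\sigma(T_1,T_2)=\sigma(P_1,P_2)=-1 .
\]
But $\wh T$ is tilting, so $\sigma(T_1,T_2)=\dim\Hom(T_1,T_2)+\dim\Hom(T_2,T_1)\ge0$. This is a contradiction.
\end{proof}

\end{document}
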